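# The shape theorem for random Riemannian metrics without ergodic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the LaGatta–Wehr shape theorem for Riemannian first-passage percolation, including positivity of the time constant. It uses no ergodic theorem, subadditive or otherwise, and no lattice animals. Its deepest input is the strong law of large numbers for i.i.d. variables. Convergence comes from one telescoping inequality for variances. The exponential moment assumption is replaced by a moment of order $p>d$ at a single point, and $p=d$ does not suffice.

## 1. The theorem

Let $d\ge2$, and let $g$ be a random continuous field of symmetric positive-definite $d\times d$ matrices on $\mathbb R^d$. For piecewise $C^1$ curves $\gamma$, put

$$
\ell(\gamma)=\int\sqrt{\langle\dot\gamma,g(\gamma)\dot\gamma\rangle}\,dt,\qquad
D(x,y)=\inf_{\gamma:\,x\to y}\ell(\gamma),\qquad
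B_t=\{x:D(0,x)\le t\}.
$$

Using $C^1$ curves gives the same $D$, since a curve can be reparametrized to have zero velocity at its corners. Let $u(x)$ and $w(x)$ be the square roots of the smallest and largest eigenvalues of $g(x)$. We assume the following.

- **(S)** The law of $g$ is translation invariant.
- **(F)** For some $R>0$, the restrictions of $g$ to any two sets at Euclidean distance at least $R$ are independent.
- **(M)** $\mathbb E\,w(0)^p<\infty$ for some $p>d$.

**Theorem.** *There is a deterministic norm $\mu$ on $\mathbb R^d$ such that, almost surely,*

$$
D(0,x)=\mu(x)+o(|x|)\qquad\text{as }|x|\to\infty. \tag{1}
$$

*With $A=\{\mu\le1\}$, almost surely, for every $\varepsilon\in(0,1)$ and all large $t$,*

$$
(1-\varepsilon)A\subseteq t^{-1}B_t\subseteq(1+\varepsilon)A. \tag{2}
$$

This contains the main theorem of LaGatta and Wehr [10, Theorem 3.1]. They assume that the supremum of $w^2$ over a unit cube has all exponential moments, which implies (M). By (1), their time constants $\mu_v=\lim_{t\to\infty}D(0,tv)/t$ equal $\mu(v)$, so $A$ is their limiting shape. As in [10], nothing is assumed about $u$ beyond continuity and positivity.

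Condition (F) is the usual finite-range dependence. In [10] it is worded for pairs of points, but the proofs there use it for sets. Section 4 shows that the theorem is false if it is assumed only for pairs of points.

## 2. Earlier proofs, and what is new

Lattice shape theorems go back to Richardson [12] and Cox and Durrett [5], and to Boivin [4] for stationary weights. The proof in [10] combines Kingman's subadditive ergodic theorem [9] with two large-deviation estimates over lattice animals (finite connected sets of cubes).

Later work is more general.

- Ziesche [13] proves (1), with a seminorm $\mu$, for ergodic pseudometrics having a local moment of order greater than $d$.
- Dewan and Gayet [6] prove positivity of time constants under weaker independence assumptions.
- Bakhtin and Dow [3] prove shape theorems for a class of action minimization problems that includes Riemannian models.
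- LaGatta and Wehr [11] remark that a finite moment suffices in their theorem, and point to the homogenization theory of Armstrong and Souganidis [1] as another route.

All these approaches obtain the limit from the subadditive ergodic theorem. The table compares our proof with the two most direct proofs we know.

| Task | LaGatta–Wehr [10] | Ziesche [13] | This paper |
|---|---|---|---|
| Positivity | Counting and thinning animals, lower large deviations, connectivity of a discretized curve | Deduced from a separate hypothesis on animals | One union bound (Lemma 1) |
| Uniformity in the direction | Upper large deviations over all animals, then transfer to the continuum | Boivin's maximal lemma and a spatial ergodic theorem | An average over two-segment paths, and the strong law (Lemma 2) |
| Existence of the limit | Kingman's theorem | Kingman's theorem | One variance inequality (Lemma 3) |

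**The contribution is the proof.** The rescaled distances are equicontinuous, so convergence is needed only along one geometric sequence of scales $b^k$, and the ratio $b$ may be as large as we like. Efficient curves stay in balls proportional to their span. Hence, among $b$ consecutive pieces of a long journey, each depends on a number of others that is bounded independently of $b$ and of the scale. For large $b$, averaging the pieces therefore halves the variance. This makes the variances at all scales summable, which gives almost sure convergence and a deterministic limit together.

The ingredients have classical sources. Lemma 1 is a Peierls argument with last exits. Lemma 2 contains a proof of Morrey's inequality, which is used for the same purpose, together with the ergodic theorem, in [1, 2]. The telescoping in Lemma 3 adapts Kesten's lemma for independent summands [8, 7], which goes back in growth models to [12]. We prove everything we use from these ideas.

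The improved moment condition is a by-product. It could also be obtained by combining [13] with Morrey's inequality and a positivity argument.

## 3. Proof

Replacing $g(x)$ by $g(Rx)$ replaces $D(x,y)$ by $D(Rx,Ry)/R$, so we may assume $R=1$. By (F) and induction, the restrictions of $g$ to sets at pairwise distance at least $1$ are mutually independent. All infima of lengths below are measurable, being infima of continuous functions of $g$. The constants $c,K,M,b$ are deterministic, while the threshold implicit in "for all large" may be random.

Following a straight segment gives

$$
D(x,z)\le\ell([x,z])\le|z-x|\int_0^1w\bigl(x+t(z-x)\bigr)\,dt. \tag{3}
$$

**Lemma 1 (positivity).** *There is $c>0$ such that, almost surely, $D(0,x)\ge c|x|$ for all large $|x|$.*

*Proof.* Write $\|\cdot\|$ for the maximum norm. For $z\in\mathbb Z^d$, let $W_z>0$ be the minimum of $u$ on $z+[-1,1]^d$.

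An *$n$-chain* is a sequence $0=z_0,\dots,z_{n-1}$ in $\mathbb Z^d$ with $\|z_i-z_j\|\ge3$ for $i\ne j$, and with equality for consecutive terms. There are at most $7^{dn}$ such chains, and along each one the $W_{z_i}$ are i.i.d. By dominated convergence, we can fix $s>0$ with $\mathbb E e^{-sW_0}\le7^{-d}e^{-2}$. Markov's inequality gives

$$
\mathbb P\Bigl(\text{some $n$-chain has }\sum_iW_{z_i}\le n/s\Bigr)
\le7^{dn}e^n\bigl(\mathbb Ee^{-sW_0}\bigr)^n\le e^{-n}.
$$

By Borel–Cantelli, almost surely, for all large $n$, every $n$-chain has $\sum_iW_{z_i}>n/s$.

Now let $\gamma:[0,1]\to\mathbb R^d$ join $0$ to $x$, and put $n=\lfloor\|x\|/3\rfloor$. Start with $t_0=0$ and $z_0=0$. For $0\le i<n$, let $t_{i+1}$ be the last time at which $\|\gamma-z_i\|=3$. Obtain $z_{i+1}$ by rounding each coordinate of $\gamma(t_{i+1})$ to a nearest integer.

For $z\in\mathbb Z^d$, rounding preserves each of the relations $\|\cdot-z\|=3$ and $\|\cdot-z\|\ge3$. Inductively $\|z_i\|\le3i$, so $\|\gamma(1)-z_i\|\ge3$, whereas $\|\gamma(t_i)-z_i\|\le\frac12$. Thus $t_{i+1}$ exists and exceeds $t_i$, and $\|\gamma-z_i\|\ge3$ from time $t_{i+1}$ on. Hence $z_0,\dots,z_{n-1}$ is an $n$-chain.

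During $[t_i,t_{i+1}]$ the curve travels Euclidean distance at least $\frac12$ inside $z_i+[-1,1]^d$. So for large $|x|$,

$$
\ell(\gamma)\ge\tfrac12\sum_{i<n}W_{z_i}>\frac n{2s}\ge\frac{|x|}{7s\sqrt d}.\qquad\square
$$

**Lemma 2 (equicontinuity).** *Let $\alpha=1-d/p>0$. There is $K>0$ such that, almost surely, for all large $r$,*

$$
D(x,y)\le Kr^{1-\alpha}|x-y|^\alpha\qquad\text{whenever }|x|,|y|\le r.
$$

*In particular, $D(0,x)\le K|x|$ for all large $|x|$.*

*Proof.* Let $x\ne y$, and let $U$ be the Euclidean ball having $[x,y]$ as a diameter. For $0<t\le1$, the map $z\mapsto x+t(z-x)$ sends $U$ into itself and has Jacobian $t^d$. By (3) and Jensen's inequality,

$$
\frac1{|U|}\int_UD(x,z)\,dz
\le|x-y|\int_0^1\Bigl(\frac1{t^d|U|}\int_Uw^p\Bigr)^{1/p}dt
=C_{d,p}\,|x-y|^\alpha\Bigl(\int_Uw^p\Bigr)^{1/p}.
$$

Here $C_{d,p}<\infty$ because $p>d$. The same bound holds for the average of $D(y,z)$. By the triangle inequality, $D(x,y)$ is at most twice the right-hand side.

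Split the cubes $z+[0,1]^d$, $z\in\mathbb Z^d$, into $2^d$ classes according to $z$ modulo $2$. Within each class, the integrals of $w^p$ are i.i.d. with mean $\mathbb Ew(0)^p$. The strong law gives

$$
(2n)^{-d}\int_{[-n,n]^d}w^p\longrightarrow\mathbb Ew(0)^p\qquad\text{almost surely}.
$$

Since $U\subseteq[-2r,2r]^d$, for large $r$ the integral $\int_Uw^p$ is at most a deterministic multiple of $r^d$. This proves the lemma, because $d/p=1-\alpha$. $\square$

Fix an integer $M>K/c$, and put $b=8M+2$.

**Lemma 3 (convergence).** *For each $x\in\mathbb R^d$, the sequence $b^{-k}D(0,b^kx)$ converges almost surely to a constant $\mu(x)$.*

*Proof.* Assume $x\ne0$. Let $T(y,z)$ be the infimum of $\ell$ over curves from $y$ to $z$ that stay in the closed Euclidean ball with centre $y$ and radius $M|z-y|$.

Almost surely $T(0,z)=D(0,z)$ for all large $|z|$. Indeed, by Lemmas 1 and 2, a curve from $0$ that leaves this ball has length at least $cM|z|>K|z|\ge D(0,z)$. It therefore suffices to treat

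$$
X_k=b^{-k}T(0,b^kx).
$$

The straight segment is admissible for $T$, so (3) gives $\mathbb EX_k^2\le|x|^2\,\mathbb Ew(0)^2<\infty$.

Choose $k_0$ with $b^{k_0}|x|\ge1$. For $k\ge k_0$, put $y=b^kx$ and

$$
Y_j=b^{-k}T\bigl(jy,(j+1)y\bigr),\qquad S=\frac1b\sum_{j=0}^{b-1}Y_j.
$$

Each $Y_j$ has the law of $X_k$. A concatenation of curves admissible for $Y_0,\dots,Y_{b-1}$ stays within distance $(b-1+M)|y|\le M|by|$ of the origin. Hence

$$
0\le X_{k+1}\le S.
$$

In particular, $\mathbb EX_k$ is nonincreasing for $k\ge k_0$. Call its limit $\mu(x)$.

If $|i-j|>2M$, the balls that determine $Y_i$ and $Y_j$ are at distance at least $|y|\ge1$, so these variables are independent. There remain at most $b(4M+1)=b^2/2$ pairs $(i,j)$, each with covariance at most $\operatorname{Var}X_k$. Thus $\operatorname{Var}S\le\frac12\operatorname{Var}X_k$, and

$$
\mathbb EX_{k+1}^2\le\mathbb ES^2\le(\mathbb EX_k)^2+\tfrac12\operatorname{Var}X_k
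=\mathbb EX_k^2-\tfrac12\operatorname{Var}X_k.
$$

This telescopes:

$$
\mathbb E\sum_{k\ge k_0}(X_k-\mathbb EX_k)^2\le2\,\mathbb EX_{k_0}^2<\infty.
$$

The series is almost surely finite, so $X_k-\mathbb EX_k\to0$. Therefore $X_k\to\mu(x)$ almost surely. $\square$

**Proof of the theorem.** We first check that $\mu$ is a norm. Lemmas 1 and 2 give $c|x|\le\mu(x)\le K|x|$. By stationarity, $b^{-k}D(b^kx,b^ky)\to\mu(y-x)$ in probability. So $\mu$ is even and subadditive, and hence $K$-Lipschitz. Its definition gives $\mu(bx)=b\mu(x)$. For integers $1\le n\le b^k$,

$$
b^k\mu(x)=\mu(b^kx)\le\mu(nx)+(b^k-n)\mu(x)\le b^k\mu(x),
$$

so $\mu(nx)=n\mu(x)$. Homogeneity follows for rational scalars, and then for real scalars by continuity.

Next let $f_k(x)=b^{-k}D(0,b^kx)$. Almost surely $f_k\to\mu$ on $\mathbb Q^d$, by Lemma 3. Lemma 2 with $r=b^k$ gives $|f_k(x)-f_k(y)|\le K|x-y|^\alpha$ on the closed unit ball, for all large $k$. The convergence is therefore uniform on that ball. For $b^{k-1}<|x|\le b^k$,

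$$
\frac{|D(0,x)-\mu(x)|}{|x|}\le b\sup_{|y|\le1}|f_k(y)-\mu(y)|\longrightarrow0\qquad(k\to\infty).
$$

This proves (1).

Finally, $D(0,\cdot)$ is locally bounded by (3). So (1) gives, for each $\varepsilon\in(0,1)$, a finite random $C$ such that

$$
(1-\varepsilon/2)\mu(x)-C\le D(0,x)\le(1+\varepsilon/2)\mu(x)+C\qquad\text{for all }x.
$$

For large $t$, the upper bound shows that $\mu(x)\le(1-\varepsilon)t$ implies $D(0,x)\le t$. The lower bound shows that $D(0,x)\le t$ implies $\mu(x)\le(1+\varepsilon)t$. This is (2). $\blacksquare$

By (3), the variables $D(0,tv)/t$ are bounded in $L^2$. They therefore also converge to $\mu(v)$ in $L^1$, as stated in [10].

## 4. Two examples concerning the hypotheses

These examples are not used in the proof. In both, $\Pi$ is a Poisson process of unit intensity on $\mathbb R^d$.

**The exponent $p=d$ does not suffice.** Let $h(r)=1/(r\log(1/r))$ for $0<r\le1/e$. Set $h(0)=\infty$, and $h(r)=e$ for $r>1/e$. The function

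$$
H(N)=\int_0^{1/e}\min\{h(r),N\}\,dr
$$

increases continuously from $1$ to $\infty$ on $[e,\infty)$. We can therefore give the points $y\in\Pi$ i.i.d. marks $N_y\ge e$ with $\mathbb P(H(N_y)>t)=1/t$ for $t\ge1$. Put

$$
w(x)=\max_{y\in\Pi}\min\{h(|x-y|),N_y\},\qquad g=w^2I.
$$

This field is continuous and satisfies (S) and (F). Since $d\ge2$,

$$
\mathbb Ew(0)^d\le e^d+\int_{|y|<1/e}h(|y|)^d\,dy<\infty.
$$

However, $D(0,y)\ge H(N_y)$ for every $y\in\Pi$ with $|y|>1$. Because $\int_{|y|>1}|y|^{-2}dy=\infty$, almost surely infinitely many of these points have $H(N_y)>|y|^2$. So (1) and (2) fail for every norm.

**Independence of pairs of points does not suffice.** For $0<\delta\le1$, put

$$
a(x)=\Bigl(1+\sum_{y\in\Pi}(2-|x-y|)_+\Bigr)^{-1},\qquad
g_\delta(x)=\bigl(1+a(\delta x_1,x_2,\dots,x_d)\bigr)^2I.
$$

Each $g_\delta$ is bounded and satisfies (S) and (F) with $R=4/\delta$. The law of $g_\delta(0)$ does not depend on $\delta$. Write $D_\delta$ and $\mu_\delta$ for the corresponding distance and norm.

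Length in $g_1$ is Euclidean length plus length in $a^2I$. The theorem applied to $a^2I$ therefore gives $\mu_1(e_1)>1$.

For integers $m\ge0$, let $a_m$ be the maximum of $a$ on the segment $[me_2,me_2+e_1]$. The variables $a_{5m}$ are i.i.d. and take arbitrarily small values with positive probability, so $\inf_ma_m=0$ almost surely. The polygonal path through $0$, $me_2$, $me_2+e_1/\delta$ and $e_1/\delta$ shows that

$$
1\le\delta D_\delta(0,e_1/\delta)\le4m\delta+1+a_m.
$$

Thus $\delta D_\delta(0,e_1/\delta)$ is at most $2$ and tends to $1$ almost surely as $\delta\to0$. By the triangle inequality, stationarity and $L^1$ convergence, its expectation bounds $\mu_\delta(e_1)$ from above. We can therefore fix $\delta$ with $\mu_\delta(e_1)<\mu_1(e_1)$.

Now choose $g=g_1$ or $g=g_\delta$ by an independent fair coin. This field is bounded and stationary. For $|x-y|\ge4/\delta$, the pair $(g(x),g(y))$ has the same product law under both outcomes, so $g(x)$ and $g(y)$ are independent. Yet the limiting shape depends on the coin.
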